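# Heisenberg-limited Ramsey interferometry with strongly dephased one-axis twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Ramsey protocols on $N$ atoms whose only entangling operation is one-axis twisting, accompanied by collective dephasing of relative strength $\sigma$ and individual dephasing of relative strength $\Sigma$. The over-un-twisting echo of Schulte et al. keeps Heisenberg scaling under this noise, but its prefactor falls as $(\sigma+\Sigma)^{-2}$. We show that the loss from collective dephasing disappears if a vanishing fraction of the atoms can be pulsed separately. For $\Sigma=0$ and any $\sigma$, a protocol that measures only the total spin projection reaches the Heisenberg limit itself, $N\Delta\phi\to1$. With both kinds of noise, the optimal $\Delta\phi^{-2}$ is asymptotically $N^2/(1+4\sigma\Sigma)$, up to a factor of at most $6e$. The upper bound holds for any circuit depth and any readout. We also prove that under collective dephasing no sequence of global pulses outperforms over-un-twisting by more than a logarithmic factor. Noise during the phase imprint is not treated.

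## 1 Introduction

Quantum projection noise limits the phase uncertainty of a sensor with $N$ uncorrelated atoms to $1/\sqrt N$. Entanglement can lower it to the Heisenberg limit $1/N$ [1]. In many platforms the entanglement comes from one-axis twisting (OAT) [2], and a second OAT operation after the signal makes it accessible to simple spin measurements [3–5]. However, the fields that produce the twisting also dephase the atoms. This raises the question of how much sensitivity a given ratio of noise to interaction strength must cost.

Schulte, Martínez-Lahuerta, Scharnagl and Hammerer [6] optimized a class of OAT echoes and found the over-un-twisting (OUT) protocol. It retains Heisenberg scaling at any collective dephasing, although with a rapidly decreasing prefactor. Later work optimized larger two-twist classes [7], derived scaling and optimality results for twist-untwist protocols [8, 9], and studied deeper circuits of global operations [10–12]. For specific cavity-based schemes, limits set by the cooperativity are well known [4, 13].

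Here we keep the master equation and the figure of merit of Ref. [6] and add one resource: a vanishing fraction of the atoms, called spectators, may be pulsed separately. They experience the same twisting and the same noise as all other atoms. We give two protocols, together with bounds that hold for all pulse sequences in this setting.

Several ingredients are known. Ancillas have been used for Heisenberg-limited sensing with spin ensembles, including repeated measurements with majority voting [14, 15]. Spectator systems have been used to track correlated phase noise [16–18], and several ensembles to resolve phase wraps [19]. Our readouts adapt parity detection [20] and second-moment detection [21]. The new difficulty is that a spectator which shares the noise also shares the interaction, and therefore disturbs the state it should protect. Known limits for noise during the interrogation [22, 23] concern a different problem.

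## 2 Ramsey protocols with spectator atoms

Let $s_z^\alpha=\sigma_z^\alpha/2$ and $Q=\sum_{\alpha=1}^N s_z^\alpha$. During twisting,

$$
\dot\rho=-i\chi[Q^2,\rho]+\gamma_C\Big(Q\rho Q-\tfrac12\{Q^2,\rho\}\Big)+\gamma_I\sum_\alpha(\sigma_z^\alpha\rho\,\sigma_z^\alpha-\rho). \tag{1}
$$

As in Ref. [6], $\chi$ may have either sign, $\sigma=\gamma_C/|\chi|$ and $\Sigma=\gamma_I/|\chi|$. An interval of strength $\mu=2\chi t$ consists of three commuting operations:

- the twist $T_\mu=e^{-i\mu Q^2/2}$;
- a common $z$ rotation by a Gaussian angle of variance $v=\sigma|\mu|/2$;
- independent random $\pi$ rotations about $z$, which reduce each transverse spin by $\eta=e^{-\Sigma|\mu|}$.

We divide the atoms into $M$ spectators and a main ensemble of $N_0=N-M$ atoms with collective spin $\vec S$. A protocol starts from $|{\downarrow}\rangle^{\otimes N}$ and alternates twisting intervals with ideal pulses, which may be chosen at random. The pulses rotate the main ensemble collectively and the spectators individually. Global control is the case $M=0$.

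The signal $e^{-i\phi Q}$ acts once. Surrounding pulses convert it into $R=e^{-i\phi S_x}$ on the main ensemble. For the measured quantity $O$ we use

$$
\Delta\phi=\Delta O\,/\,|\partial_\phi\langle O\rangle| \tag{2}
$$

at a known working point $\phi_0$, which can be shifted to zero by a pulse.

Our benchmark follows from the matrices in Appendices A and B of Ref. [6]. For $N\sin^2\mu\to\infty$ at bounded $\Sigma\mu$,

$$
\frac{\Delta\phi^{-2}_{\rm OUT}}{N^2}\simeq\frac12\sin^2\!\mu\;e^{-(3\sigma+2\Sigma)\mu}\le\frac{2}{e^2(3\sigma+2\Sigma)^2}. \tag{3}
$$

For example, at $\sigma=0.5$ and $\Sigma=0$ the best value is $0.080$.

An even number of $\pi$ pulses gives atom $\alpha$ a sign pattern $f_\alpha=\pm1$ during the twisting. For one realization of the collective noise, the evolution is then, up to a phase,

$$
\exp\Big(-i\sum_{\alpha<\beta}J_{\alpha\beta}s_z^\alpha s_z^\beta-i\sum_\alpha\theta_\alpha s_z^\alpha\Big),\qquad
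J_{\alpha\beta}=\int f_\alpha f_\beta\,d\mu,\quad \theta_\alpha=\sqrt{\tfrac\sigma2}\int f_\alpha\,dW. \tag{4}
$$

Here $W$ is a standard Wiener process in the accumulated strength $\int|d\mu|$. Since $e^{-2\pi i s_z^\alpha s_z^\beta}=-i\sigma_z^\alpha\sigma_z^\beta$, couplings in $2\pi\mathbb Z$ are known single-atom rotations, which we undo.

## 3 Collective dephasing

**Result 1.** *Let $\Sigma=0$ and let $\sigma\ge0$ be arbitrary. There are protocols with $M/N\to0$, no intermediate measurement and a final measurement of $Q$, for which $N\Delta\phi\to1$.*

No protocol can do better, even without noise.

The construction uses the parity $\Pi=(-1)^{S_z+N_0/2}$. Projecting a coherent state along $x$ onto a parity eigenspace gives a Greenberger-Horne-Zeilinger (GHZ) state along $x$. Collective dephasing conserves $\Pi$ and only turns the axis of this state by a random angle $\varphi$. It therefore suffices to record $\Pi$ and to return $\varphi$ to a multiple of $\pi$, without recording anything else about $S_z$.

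Both tasks rely on a *round* of four quarters, each of strength $\pi$. The main ensemble has pattern $1$. One probe atom has a pattern $p$ whose integrals over the quarters are $\frac\pi2,\frac\pi2,\frac\pi2,-\frac\pi2$. Every other atom has one of four patterns $r_i$, equal to $-1$ in quarter $i$ and $+1$ otherwise. Then

$$
\int 1=4\pi,\quad\int r_i=2\pi,\quad\int r_ir_j=4\pi\delta_{ij},\quad\int p\,r_i\in\{0,2\pi\},\quad\int p=\pi,\qquad \sum_{i=1}^4 r_i=2. \tag{5}
$$

The only nontrivial coupling is between the probe and the main ensemble, and it reads out $\Pi$. By the last identity, the noise angles of the four patterns $r_i$ add up to $2\varphi$. Four reference groups with these patterns thus hold $\varphi$ modulo $\pi$, while remaining unentangled with the main ensemble.

The spectators are $2K$ probes, four reference groups of $Ln$ atoms each, and a pointer of $P=\lceil N^{2/3}\rceil$ atoms. The protocol has four steps.

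1. Prepare the main ensemble along $\pm x$, with a random sign, and the references along $x$. Run $K$ rounds, each with a fresh probe.
2. Use the references as controls in short twists, which steer $\varphi$ to a multiple of $\pi$.
3. Imprint the signal at $\phi_0=\pi/(2N_0)$. Run $K$ more rounds with fresh probes, which record the new parity $\Pi'$.
4. Use the probes as controls to turn the pointer up if $\Pi'=\Pi$ and down otherwise. Measure $Q$.

Appendix B specifies these steps and proves Result 1. The final signal is $\pm P/2$, so single-atom detection is unnecessary. The price is $K\gg e^{2\pi\sigma}$ rounds, a number independent of $N$, and knowledge of the atom number.

## 4 Individual dephasing

Individual dephasing penalizes long sequences. We therefore give a second protocol, a twist-untwist echo whose cost is polynomial in $\sigma$.

Divide a twist of strength $\mu>0$ into $K$ slices of strength $\delta=\mu/K\le\pi/4$. Assign $n$ pairs of spectators to each slice, so that $M=2nK$. The second atom of a pair has sign $-1$ during its own slice. All other signs are $+1$.

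All atoms start along $x$, and the main ensemble is rotated about $z$ by a uniformly random angle. We twist, imprint the signal, and untwist with the same patterns.

The signal changes $S_z$ by a random integer $k$. The relative phase of each pair then contains $2k\delta$ and only the noise of its own slice. It hardly wraps, even when the total noise is large. We measure the spectators and form an estimate $O$ of $k^2$, defined in Appendix C.

**Result 2.** *Put $\eta=e^{-\Sigma\mu}$ and*

$$
w^2=\frac{4e^{4\sigma\delta}}{(K-1)\sin^2 2\delta}\Big(\sigma\delta+\frac1{n\eta^8}\Big). \tag{6}
$$

*Let $N,K\to\infty$ with $M=o(N)$, $w=o(N)$, and $\sigma\delta$ and $\Sigma\mu$ bounded. All parameters may depend on $N$. At $\phi_0=4w/(\eta N_0)$,*

$$
\Delta\phi^{-2}\ge(1-o(1))\,\frac{N^2}{2}\,\frac{\eta^2}{1+6w^2}. \tag{7}
$$

For fixed $\sigma,\Sigma,\mu$ and $n/K\to\infty$ we have $w^2\to\sigma/\mu$, so that

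$$
\liminf_{N\to\infty}\frac{\Delta\phi^{-2}}{N^2}\ge\frac{e^{-2\Sigma\mu}}{2(1+6\sigma/\mu)}. \tag{8}
$$

This is at least the OUT value (3) for every $\sigma$, $\Sigma$ and $\mu$ (Appendix C). The choice $\mu=1/(2\Sigma)$ gives $1/[2e(1+12\sigma\Sigma)]$. The sensitivity now depends on the product of the noise strengths instead of their sum.

For $\Sigma=0$ and $\sigma\ge1$, the choice $n=1$, $\delta=1/(2\sigma)$ gives $w^2\le63\sigma^2/(K-1)$. The noiseless OUT sensitivity $N^2/2$ is then recovered whenever $\sigma^2\ll K\ll N$. In particular, $\sigma$ may grow as any $o(\sqrt N)$.

## 5 Sensitivity bounds

The following bounds concern the quantum Fisher information at the time of the signal. They hold for any readout, including a noiseless one, and even allow arbitrary unitaries on the spectators.

**Result 3.** *Let $\sigma>0$ and $\kappa=4\sigma\Sigma$.*

*(a) Every protocol satisfies*

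$$
\Delta\phi^{-1}\le\frac{N}{\sqrt{1+\kappa}}+\sqrt{2N}+2M+\Gamma,\qquad \Gamma=\Big[\frac{2N(1+\kappa)}{\sigma^2}\Big]^{1/4}. \tag{9}
$$

*(b) If $\Sigma=0$ and the signal is preceded by $K_{\rm tw}$ intervals of total absolute strength $\mu_{\rm tot}$, then*

$$
\Delta\phi^{-1}\le M+\sqrt{2N+N^2\min\Big\{\frac{3K_{\rm tw}}{\sigma^2},\frac{\mu_{\rm tot}}{2\sigma}\Big\}}. \tag{10}
$$

*(c) If $\Sigma=0$, $\sigma\le\sqrt N$ and $N$ exceeds an absolute constant, every protocol satisfies*

$$
\Delta\phi^{-1}\le\frac N\sigma\,(12\ln N+2M)+M. \tag{11}
$$

Parts (a) and (b) are proved in Appendix D, and part (c) in Appendix E.

Let $c(\sigma,\Sigma)$ be the supremum of $\limsup\Delta\phi^{-2}/N^2$ over all protocols with $M=o(N)$. Results 1–3 give

$$
c(\sigma,0)=1,\qquad \frac{1}{2e(1+12\sigma\Sigma)}\le c(\sigma,\Sigma)\le\frac1{1+4\sigma\Sigma}. \tag{12}
$$

The two sides differ by a factor of at most $6e$.

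Part (b) shows that the echo of Section 4 has the optimal order $N^2\min\{1,K/\sigma^2\}$ for its depth. With $K_{\rm tw}=1$ and $M=0$, it confines every protocol of Refs. [6, 7] to $\Delta\phi^{-2}\le2N+3N^2/\sigma^2$. Appendix D also shows that, for each $\sigma>0$, protocols of bounded depth stay a constant factor away from the Heisenberg limit.

For $M=0$ and $1\le\sigma\ll\sqrt N$, part (c) extends the optimality of OUT to global sequences of any depth, up to a factor $O(\ln N)$ in $\Delta\phi$. Spectators are therefore necessary for Heisenberg scaling once $\sigma\gg\ln N$. At $\sigma=N^{1/4}$, for instance, global control gives at most $\Delta\phi^{-1}=12N^{3/4}\ln N$, whereas Result 2 gives $N/\sqrt2$.

## 6 Summary and Outlook

Collective dephasing during the twisting does not limit the asymptotic sensitivity once a vanishing fraction of the atoms can be addressed. The Heisenberg limit is attained at any dephasing strength, using a measurement of the total spin projection. With individual dephasing included, the optimum is set by the product $\sigma\Sigma$, and a single echo comes within a constant factor of it.

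Three questions remain open. The first is whether the logarithm in Eq. (11) can be removed, which would make spectators necessary at fixed $\sigma$ and unbounded depth. The second is whether the full Heisenberg limit can be reached at a cost polynomial in $\sigma$. The third is the exact value of $c(\sigma,\Sigma)$ for $\Sigma>0$. Our results are asymptotic, and applying them to a specific sensor will require modelling pulse errors, spin flips and noise during the interrogation.

## A Characteristic function of the signal

Let the main ensemble be in a mixture $\bar\rho$ of product states, each with single-atom Bloch vector $\eta(\cos\varphi,\sin\varphi,0)$. Put $b=\sin(\theta/2)$. For one atom,

$$
R^\dagger e^{i\theta s_z}R\,e^{-i\theta s_z}=1-(1-\cos\phi)\big(b^2+ib\cos\tfrac\theta2\,\sigma_z\big)+ib\sin\phi\,\big(\cos\tfrac\theta2\,\sigma_y+b\,\sigma_x\big).
$$

Hence

$$
\mathcal C(\theta):={\rm tr}\big[R^\dagger e^{i\theta S_z}R\,e^{-i\theta S_z}\bar\rho\big]
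=\mathbb E_\varphi\big[1-b^2(1-\cos\phi)+i\eta b\sin\phi\,\sin(\varphi+\tfrac\theta2)\big]^{N_0}. \tag{13}
$$

If $\bar\rho$ commutes with $\Pi$, then $\mathcal C(\pi)=\langle\Pi\Pi'\rangle$. If it commutes with $S_z$, then $\mathcal C(\theta)=\langle e^{i\theta k}\rangle$.

## B Sensitivity of the parity protocol

Spectators that have not yet been used stay in $|{\downarrow}\rangle$. Once a spectator is subject only to operations diagonal in $z$, such as Eq. (4), we may treat it as having been measured in that basis.

**Control gates.** Let $C$ be a group of spectators. Choose real gains $\lambda_\alpha$ for all other atoms, equal within the main ensemble, and put $\lambda=\max|\lambda_\alpha|$.

Twist by $\lambda/2$, with sign $+1$ on $C$ and patterns satisfying $\int f_\alpha\,d\mu=\lambda_\alpha/2$. Then twist by $-\lambda/2$, with sign $-1$ on $C$ and the same $f_\alpha$. All couplings cancel except those between $C$ and the other atoms. By Eq. (4), the result is

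$$
\exp\Big(-iS_z^C\sum_{\alpha\notin C}\lambda_\alpha s_z^\alpha\Big), \tag{14}
$$

followed by noise rotations of variance $\sigma\lambda/2$. Atoms with equal gains receive equal patterns and thus equal noise.

**Step 1.** Because of the random initial sign, the main ensemble starts in a mixture of states with definite $\Pi$. We regard $\Pi$ as a classical label.

Each probe is prepared along $x$ at the start of its round. By Eq. (5), a round consists of $e^{-i\pi S_zs_z^{\rm probe}}$ and the noise rotations. After known rotations are undone, the former is the controlled-$\Pi$ gate, which turns the probe to $\Pi\,\vec e_x$. The probe's noise angle has variance $2\pi\sigma$. A final pulse maps its $\sigma_x$ to $\sigma_z$.

Given $\Pi$, the $K$ probes thus hold independent values $\pm1$ with mean $\Pi e^{-\pi\sigma}$. Within each parity sector the main ensemble is only rotated, by an angle $\varphi$. The reference groups are in coherent states whose azimuths satisfy

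$$
\theta_1+\theta_2+\theta_3+\theta_4=2\varphi. \tag{15}
$$

**Step 2.** For each group $i$, repeat the following $L$ times. Take $n$ unused atoms of the group as $C$ and map their $S_y$ to $S_z$. Then $y=2S_z^C/n$ has mean $\sin\theta_i$ and variance at most $1/n$. Apply the gate (14) with gain $-2/n$ on the unused atoms of group $i$, gain $-1/n$ on the main ensemble, and gain zero elsewhere. This gives

$$
\theta_i\mapsto\theta_i-y,\qquad\varphi\mapsto\varphi-y/2,
$$

with additional noise of variance $\sigma/n$ on all angles.

As $n\to\infty$ at fixed $L$, the process converges in probability to the iteration $\theta_i\mapsto\theta_i-\sin\theta_i$, $\varphi\mapsto\varphi-\frac12\sin\theta_i$. This iteration preserves Eq. (15). Since $0<\theta-\sin\theta<\theta$ on $(0,\pi)$, it converges to a multiple of $2\pi$ for every starting angle outside $\pi+2\pi\mathbb Z$, hence almost surely.

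Taking first $L$ and then $n$ large therefore brings $\varphi$ arbitrarily close to $\pi\mathbb Z$ in probability. The distribution of $\varphi$ depends neither on $\Pi$ nor on $N$.

**Step 3.** During the signal all spectators are diagonal in $z$, so they are unaffected. Equation (13) gives

$$
\langle\Pi\Pi'\rangle=\mathbb E\,{\rm Re}\,(\cos\phi+i\sin\phi\cos\varphi)^{N_0}.
$$

At $\phi_0=\pi/(2N_0)$ and $N\to\infty$,

$$
N^{-1}\partial_\phi\langle\Pi\Pi'\rangle\to-\mathbb E\big[\cos\varphi\,\sin(\tfrac\pi2\cos\varphi)\big]. \tag{16}
$$

By Step 2, the right side is arbitrarily close to $-1$. The next $K$ probes hold independent values with mean $\Pi'e^{-\pi\sigma}$.

**Step 4.** Prepare the pointer along $x$. Apply the gate (14) with the first set of probes as control and gain $\pi e^{\pi\sigma}/K$ on the pointer. Repeat with the second set and the opposite gain.

The pointer's azimuth is now $\frac\pi2(\Pi-\Pi')$, with mean square error $O(e^{2\pi\sigma}/K)$. The cosine of this target angle is $\Pi\Pi'$. Map the pointer's $x$ component to $z$ and measure $O=2Q/P$.

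At $\phi_0$ the main ensemble has $\langle S_z^2\rangle^{1/2}\le\sqrt N/2+\pi/4$. The error $D=O-\Pi\Pi'$ therefore obeys

$$
\langle D^2\rangle^{1/2}\le O\Big(\frac{e^{\pi\sigma}}{\sqrt K}\Big)+\frac1{\sqrt P}+\frac{\sqrt N+2+2K+4Ln}{P}. \tag{17}
$$

The joint distribution of $\Pi$, $\Pi'$ and $Q$ has Fisher information at most $N^2$. The Cauchy–Schwarz inequality gives $|\partial_\phi\langle D\rangle|\le N\langle D^2\rangle^{1/2}$. Also $\Delta O\le1+\langle D^2\rangle^{1/2}$. Thus

$$
\frac1{N\Delta\phi}\ge\frac{N^{-1}|\partial_\phi\langle\Pi\Pi'\rangle|-\langle D^2\rangle^{1/2}}{1+\langle D^2\rangle^{1/2}}.
$$

Choosing $K$, $L$, $n$ and $N$ large, in this order, brings the right side arbitrarily close to one. Since $M=2K+4Ln+P$, a diagonal sequence with $M/N\to0$ proves Result 1.

## C Signal and noise of the spectator echo

The random rotation makes the state of the main ensemble commute with $S_z$. We may therefore assign values $m$ and $m+k$ to $S_z$ before and after the signal. The distribution of $k$ is given by Eq. (13) with uniform $\varphi$.

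Let $A_j$ be the signed sum of the spectator operators $s_z^\alpha$ in slice $j$. The two halves of the echo combine to

$$
\exp\Big(i\sum_j\Big\{\tfrac\delta2\big[(m+k+A_j)^2-(m+A_j)^2\big]-\zeta_jA_j\Big\}\Big)\propto\exp\Big(i\sum_j(k\delta-\zeta_j)A_j\Big).
$$

The $\zeta_j$ are independent Gaussians of variance $\sigma\delta$, and they are independent of $k$. Given $k$ and the $\zeta_j$, the spectators are in a product state, each with contrast $\eta^2$. A pair in slice $j$ has relative azimuth $2(k\delta-\zeta_j)$. The signal's common rotation of the spectators does not change it.

For each pair measure $\sigma_x\otimes\sigma_y$ or $-\sigma_y\otimes\sigma_x$, chosen by a fair coin. The outcome has conditional mean $\frac12\eta^4\sin2(k\delta-\zeta_j)$. Put $b=\sin2\delta$, and let $Y_j$ be the average outcome in slice $j$ multiplied by $2e^{2\sigma\delta}/(\eta^4b)$.

Given $k$, the $Y_j$ are independent and identically distributed with mean

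$$
f(k)=\frac{\sin2k\delta}{\sin2\delta},\qquad |f(k)|\le|k|.
$$

The sine is 1-Lipschitz, so its variance over $\zeta_j$ is at most $4\sigma\delta$. Projection noise adds at most $1/n$ to the variance of the average outcome. Together these give ${\rm Var}(Y_j|k)\le(K-1)w^2$. We define

$$
O=\frac1{K(K-1)}\sum_{i\ne j}Y_iY_j .
$$

Expanding each $Y_j$ around its mean yields

$$
\mathbb E[O|k]=f^2,\qquad {\rm Var}(O|k)\le4w^2f^2+2w^4. \tag{18}
$$

**Signal.** We have $\langle O\rangle=[1-\mathcal C(4\delta)]/(2b^2)$. After a shift of $\varphi$, $\mathcal C(4\delta)=\mathbb E\,g^{N_0}$, where

$$
g=1-b^2(1-\cos\phi)+i\eta b\sin\phi\cos\varphi,\qquad |g|\le1.
$$

Differentiating in $\phi$ and integrating by parts in $\varphi$ gives

$$
\partial_\phi\langle O\rangle=\frac{N_0}2\sin\phi\,\Big(\mathbb E\,g^{N_0-1}+(N_0-1)\eta^2\cos\phi\;\mathbb E\big[g^{N_0-2}\sin^2\varphi\big]\Big).
$$

The hypotheses imply $\phi_0\to0$ and $bw=O(K^{-1/2})$. For $0\le\phi\le\phi_0$ and $j\le N_0$,

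$$
|g^j-1|\le N_0b\,\phi_0(1+\phi_0)=O(K^{-1/2}).
$$

Thus $\partial_\phi\langle O\rangle\sim\eta^2N_0^2\phi/4$ uniformly on this range. At $\phi_0$,

$$
\partial_\phi\langle O\rangle\sim\eta N_0w,\qquad\langle O\rangle\sim2w^2. \tag{19}
$$

**Noise.** For general $b=\sin(\theta/2)$, compare Eq. (13) with the expansion $\cos k\theta=1-2k^2b^2+\frac23k^2(k^2-1)b^4+\dots$. With $u=1-\cos\phi$ and $z=\eta^2\sin^2\phi$,

$$
2\langle k^2\rangle=N_0u+\tfrac12\tbinom{N_0}2z,\qquad
\tfrac23\langle k^4-k^2\rangle=\tbinom{N_0}2u^2+\tfrac32\tbinom{N_0}3uz+\tfrac38\tbinom{N_0}4z^2 .
$$

At $\phi_0$ this gives $\langle k^2\rangle\sim2w^2$ and $\langle k^4-k^2\rangle\sim6w^4$. By Eq. (18),

$$
(\Delta O)^2\le\langle k^4\rangle-\langle O\rangle^2+4w^2\langle k^2\rangle+2w^4\sim2w^2(1+6w^2).
$$

Together with Eq. (19), this proves Result 2.

**Comparison with OUT.** Put $y=3\sigma\mu$ and $\beta=2\sin^2\mu/\mu^2$. The value (8) is at least the value (3) if $\sin^2\mu+\beta y\le e^y$. This is clear for $\beta\le1$.

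Otherwise $\mu^2<2$. Since $e^y-\beta y\ge\beta(1-\ln\beta)$, it suffices that $\ln\beta+\mu^2/2\le1$. The series of $\ln(\sin\mu/\mu)$ has only negative terms, so the left side is at most $\ln2+\mu^2/6-\mu^4/90<1$.

## D Growth of the quantum Fisher information

Let $F(\rho;X)$ be the quantum Fisher information for the generator $X$. We use its standard properties [1]: it bounds $\Delta\phi^{-2}$, it is continuous and convex in $\rho$, it does not increase when a channel is applied to the encoded state, and $\sqrt F$ is a seminorm in $X$. Random pulse choices only average $F$, so we may assume fixed pulses.

For the joint state of all atoms define

$$
F_j=F(\rho;S_j),\qquad B_j=4\langle S_j^2\rangle .
$$

Write $F$ and $B$ for the sums over $j=x,y,z$, and use the index $\perp$ for the sums over $x,y$. Pulses leave $F$ and $B$ invariant, and $F\le B\le N_0(N_0+2)$. Initially $F=2N_0$ and $B=N_0(N_0+2)$. The spectator part of $Q$ has Fisher information at most $M^2$, so

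$$
\Delta\phi^{-1}\le\sqrt{F_z}+M\le\sqrt F+M. \tag{20}
$$

For positive operators $\rho,\rho'$ with eigenvalues $p_a,p'_b$ and eigenvectors $|a\rangle,|b'\rangle$, define

$$
\mathcal H(\rho,\rho';X)=\sum_{a,b}\frac{2p_ap_b'}{p_a+p_b'}|\langle a|X|b'\rangle|^2
=2\min_{Y+Z=X}\big({\rm tr}\,\rho YY^\dagger+{\rm tr}\,\rho'Z^\dagger Z\big).
$$

This is a parallel sum in the sense of Ref. [24], and the identity follows by minimizing each matrix element. The first form shows convexity in $X$. The second shows superadditivity in $(\rho,\rho')$. The spectral formula for $F$ gives

$$
B_j-F_j=4\mathcal H(\rho,\rho;S_j),\qquad B_\perp-F_\perp=4\mathcal H(\rho,\rho;S_+).
$$

**One interval.** Let $G$ be the Gaussian density of variance $v$, wrapped onto the circle. Put $\rho_\varphi=e^{-i\varphi Q}\rho e^{i\varphi Q}$ and $\bar\rho=\int G(\varphi)\rho_\varphi\,d\varphi$. Since $T_\mu^\dagger S_+T_\mu=e^{i\mu/2}S_+e^{i\mu Q}$,

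$$
\begin{aligned}
\mathcal H(T_\mu\bar\rho T_\mu^\dagger,T_\mu\bar\rho T_\mu^\dagger;S_+)
&=\mathcal H(\bar\rho,\,e^{i\mu Q}\bar\rho e^{-i\mu Q};S_+)\\
&\ge\int\mathcal H\big(G(\varphi)\rho,\,G(\varphi+\mu)\rho;S_+\big)\,d\varphi .
\end{aligned}
$$

The second line uses superadditivity and the fact that $S_+$ acquires only a phase under $z$ rotations.

The substitution $\varphi\mapsto-\varphi-\mu$ exchanges the weights $G_1=G(\varphi)$ and $G_2=G(\varphi+\mu)$. Convexity of $1/x$ gives

$$
\frac12\Big[\frac{2G_1G_2\,pp'}{G_1p+G_2p'}+\frac{2G_1G_2\,pp'}{G_2p+G_1p'}\Big]\ge\frac{2G_1G_2}{G_1+G_2}\cdot\frac{2pp'}{p+p'} .
$$

The integral is therefore at least $h\,\mathcal H(\rho,\rho;S_+)$, where

$$
h=\int\frac{2G_1G_2}{G_1+G_2}\,d\varphi .
$$

Individual dephasing is a mixture of unitaries $U$ with $\mathbb E[U^\dagger S_+U]=\eta S_+$. Superadditivity, followed by convexity in $X$, shows that it retains at least a fraction $\eta^2$ of $\mathcal H(\rho,\rho;S_+)$.

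Collective dephasing and twisting conserve $B_\perp$ and $B_z$. Individual dephasing multiplies the two-atom terms of $B_\perp$ by $\eta^2$. The whole interval commutes with rotations generated by $S_z$. With primes denoting values after the interval,

$$
B_\perp'-F_\perp'\ge\eta^2h\,(B_\perp-F_\perp),\quad B_\perp'=\eta^2B_\perp+2N_0(1-\eta^2),\quad B_z'=B_z,\quad F_z'\le F_z. \tag{21}
$$

To bound $h$, put $I=\int G'^2/G$. Then

$$
1-h=\int\frac{(G_1-G_2)^2}{2(G_1+G_2)}\le\int\big(\sqrt{G_1}-\sqrt{G_2}\big)^2\le\frac{\mu^2I}4=\frac{v^2I}{\sigma^2}.
$$

Wrapping cannot increase Fisher information, so $I\le1/v$. For $v\ge3$, the Fourier series of $G$ gives

$$
I\le\frac{2\sum_{l\ge1}l^2e^{-l^2v}}{1-2\sum_{l\ge1}e^{-l^2v/2}}\le4e^{-v}.
$$

Hence $v^2I\le3$ for all $v$, and

$$
1-h\le\min\{|\mu|/2\sigma,\;3/\sigma^2\}. \tag{22}
$$

**Proof of (b).** For $\Sigma=0$, $B$ is constant and each interval retains at least a fraction $h$ of $B-F$. Thus

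$$
F\le2N_0+N_0^2\Big(1-\prod_ih_i\Big).
$$

Now use $1-\prod h_i\le\sum(1-h_i)$ with Eqs. (20) and (22).

For fixed $\sigma>0$, $h$ is positive and continuous in $\mu$, and it tends to one as $\mu\to0$ and as $|\mu|\to\infty$. So $\inf_\mu h>0$, which excludes the Heisenberg limit at bounded depth.

**Proof of (a).** A dot denotes the upper right derivative with respect to $|\chi|t$. Equations (21) and (22) give

$$
\dot B=-4\Sigma(B_\perp-2N_0),\qquad \dot F_\perp\le B_\perp/\sigma+8\Sigma N_0-(4\Sigma+1/\sigma)F_\perp. \tag{23}
$$

We also need the decay of $F_z$, for which we use the variational idea of Ref. [25]. For $0\le a\le1$, absorb the part $a\phi Q$ of the rotation $\phi S_z$ into the mean of the Gaussian noise angle. Revealing that angle can only increase the Fisher information, so

$$
F_z'\le\frac{a^2}v+F(\rho;S_z-aQ)\le\frac{a^2}v+\big[(1-a)\sqrt{F_z}+aM\big]^2 .
$$

If $\sqrt{F_z}>M$, choose $a=v\sqrt{F_z}(\sqrt{F_z}-M)$ and let $v\to0$. Otherwise use $F_z'\le F_z$. In both cases

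$$
\dot F_z\le-\sigma\big(\sqrt{F_z}-M\big)_+^4 .
$$

The quantity $V=B+\kappa F$ therefore obeys

$$
\dot V\le4\Sigma\Big[(1+\kappa)(2N_0-F_\perp)-\sigma^2\big(\sqrt{F_z}-M\big)_+^4\Big].
$$

Put $F_*=2N_0+(M+\Gamma)^2$. If $F\ge F_*$, then $F_\perp\ge2N_0$ or $\sqrt{F_z}\ge M+\Gamma$. Either condition gives $\dot V\le0$.

For $\kappa>0$, the inequality $V>V_*:=N_0(N_0+2)+\kappa F_*$ implies $F>F_*$. Since $V$ is continuous, unchanged by pulses and initially at most $V_*$, it never exceeds $V_*$. For $\kappa=0$ this is immediate. Using $B\ge F$,

$$
F\le\frac{N_0^2}{1+\kappa}+2N_0+(M+\Gamma)^2 .
$$

Equation (20) now gives Eq. (9).

## E Multipole bound for arbitrary depth

For $\Sigma=0$ the main ensemble stays in its symmetric subspace, of dimension $d=N_0+1$. Decompose operators on the joint space by their multipole rank $\ell=0,\dots,N_0$ on the main ensemble. This decomposition is orthogonal in the Hilbert–Schmidt product and invariant under all pulses. We estimate an exponentially weighted norm, in the manner of Combes and Thomas [26].

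**The weighted norm does not grow.** The superoperators $\mathsf q=[Q,\cdot\,]$ and $\mathsf p=\{Q,\cdot\,\}$ are self-adjoint and commute. In terms of $v=\gamma_Ct$,

$$
\partial_v\rho=\big(\mp i\sigma^{-1}\mathsf p\mathsf q-\tfrac12\mathsf q^2\big)\rho .
$$

The superoperator $\mathsf q$ preserves $\ell$ and has integer eigenvalues. By the selection rule for vector operators, $\mathsf p=\mathsf p_++\mathsf p_0+\mathsf p_-$, where the three parts change $\ell$ by $+1,0,-1$. Each part commutes with $\mathsf q$. Moreover,

$$
2i(\mathsf p_+-\mathsf p_-)=i^{\ell}\mathsf p\,i^{-\ell}-i^{-\ell}\mathsf p\,i^{\ell},
$$

so $\|\mathsf p_+-\mathsf p_-\|\le\|\mathsf p\|\le N$.

Set $X=e^{a\ell}\rho$ with $\sinh a=\sigma/2N$. Then

$$
\tfrac12\partial_v\|X\|_2^2=\Big\langle X,\Big[\mp\frac{\sinh a}{\sigma}\,i(\mathsf p_+-\mathsf p_-)\mathsf q-\tfrac12\mathsf q^2\Big]X\Big\rangle\le\tfrac12\big\langle X,(|\mathsf q|-\mathsf q^2)X\big\rangle\le0 .
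$$

The last step uses the integer spectrum of $\mathsf q$.

**High ranks are negligible.** The initial coherent state has the Clebsch–Gordan weights

$$
\|\rho_\ell\|_2^2=\frac{2\ell+1}d\prod_{j=1}^{\ell}\frac{d-j}{d+j}\le\frac{2\ell+1}d\,e^{-\ell^2/d}.
$$

We have $2a\ell-\ell^2/d\le a^2d\le\frac12$, because $\sigma\le\sqrt N$. Hence $\|X\|_2^2\le2d$ at all times.

Choose $\ell_0=[4\ln(N+1)+M\ln2]/a$, and let $d_{\rm tot}=2^Md$. Then $\epsilon=\|\rho_{\ell>\ell_0}\|_2$ satisfies

$$
d_{\rm tot}\,\epsilon\le\sqrt2\,(N+1)^{-5/2}.
$$

The operator $\tilde\rho=\rho_{\ell\le\ell_0}+\epsilon\,\mathbb 1$ is positive. It has trace $1+d_{\rm tot}\epsilon$ and satisfies $\|\rho-\tilde\rho\|_1\le2d_{\rm tot}\epsilon$.

**Low ranks carry little Fisher information.** Rotate $\tilde\rho$ with $S_z$ and apply any measurement. The outcome weights $p_x(\phi)$ are nonnegative trigonometric polynomials of degree at most $\ell_0$. By the Fejér–Riesz theorem, $p_x=|u_x|^2$, where $u_x$ contains only frequencies in $[-\ell_0/2,\ell_0/2]$.

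The vector $u=(u_x)$ has constant squared norm ${\rm tr}\,\tilde\rho$. Bernstein's inequality gives $\|u'\|\le\frac12\ell_0\|u\|$. Therefore

$$
\sum_x\frac{p_x'^2}{p_x}\le4\|u'\|^2\le\ell_0^2\,{\rm tr}\,\tilde\rho,
$$

and the same bound holds for $F(\tilde\rho;S_z)$.

Finally, the spectral formula for $F$ implies

$$
2\|[S_z,\sqrt\rho\,]\|_2^2\le F(\rho;S_z)\le4\|[S_z,\sqrt\rho\,]\|_2^2 .
$$

Combining this with $\|\sqrt\rho-\sqrt{\tilde\rho}\|_2^2\le\|\rho-\tilde\rho\|_1$ [27] gives

$$
\sqrt{F_z}\le\sqrt{2F(\tilde\rho;S_z)}+2N\sqrt{2d_{\rm tot}\epsilon}\le(1+o(1))\,\frac{2\sqrt2\,N}{\sigma}\,(4\ln N+M\ln2),
$$

uniformly in $\sigma\le\sqrt N$ and $M$. Since $8\sqrt2<12$ and $2\sqrt2\ln2<2$, Eq. (20) gives Eq. (11).
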